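\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition*}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{The reunion of vicious walkers in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $p$ random walkers on the square lattice avoid one another for $n$ steps and then reunite with probability asymptotic to a constant times $n^{1-p}(\log n)^{-p(p-1)}$. We obtain a complete expansion in inverse powers of the logarithm, with coefficients depending on $p$ only, and we compute the first correction. This establishes, in the critical dimension two, the scaling relation between reunion and survival proposed by Mukherji and Bhattacharjee in 1993. It also shows that the numbers of watermelons on the directed body-centred cubic lattice are not P-recursive.

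These results are instances of a local limit theorem for lattice walks killed on pairwise transversal subspaces of codimension two.
\end{abstract}

\maketitle

\section{Introduction}

Random walkers are called \emph{vicious}, following Fisher~\cite{Fisher}, if no two of them may occupy the same site at the same time. Their trajectories model mutually avoiding directed polymers. Two questions about them are basic: how likely is it that $p$ walkers survive for $n$ steps, and how likely is it that they survive and come together again?

On the line both probabilities are governed by determinants, and they decay like explicit powers of $n$ (see \cite{Fisher,GOV}). In three or more dimensions the walkers survive forever with positive probability. This paper is about the plane, which is the critical case and where no determinant is available.

\begin{definition*}
Let $\nu$ be a symmetric probability measure on $\Z^2$ whose support is finite and generates $\Z^2$. Let $Z_0$ be the subgroup, of index $1$ or $2$, generated by the sums of two steps. A \emph{configuration} is a tuple $x=(x_1,\dots,x_p)$ of distinct sites whose differences lie in $Z_0$. Start $p$ independent walks with step law $\nu$ from $x$, write $S_n$ for the tuple of their positions, and let $\tau$ be the first time at which two of them meet. We consider
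\begin{enumerate}
\item the \emph{survival probability} $\P_x(\tau>n)$,
\item the \emph{watermelon probability} $k_n(x,y)=\P_x(\tau>n,\,S_n=y)$, and
\item the \emph{reunion probability} $k_n^*(x,y)=\sum_{z\in\Z^2}k_n(x,y+(z,\dots,z))$.
\end{enumerate}
\end{definition*}

For the simple random walk, $4^{pn}k_n(x,y)$ counts families of $p$ vertex-disjoint paths with given ends on the directed body-centred cubic lattice.

The case $p=2$ amounts to a single planar walk avoiding the origin, and it is well understood; see Jain and Pruitt~\cite{JP}, Uchiyama~\cite{Uchiyama}, and Essam and Guttmann~\cite{EG}. For general $p$, Mukherji and Bhattacharjee~\cite{MB} treated the problem by a formal renormalisation group expansion around dimension two. They predicted logarithmic corrections in the plane. They also found, to second order, that the correction factor for reunion is the square of the one for survival, and they pointed out that this scaling relation had no general proof. Cardy and Katori~\cite{CK} extended the formal analysis of survival to families of walkers with different diffusivities.

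The rigorous results for $p\ge3$ that we know of concern survival. Gaudilli\`ere~\cite{Gaudilliere} gave a lower bound. Cox, Merle and Perkins~\cite[Proposition~1.3]{CMP} proved, for walks in continuous time, that the survival probability is asymptotic to a constant times $(\log n)^{-\binom p2}$. Lukins, Tribe and Zaboronski~\cite{LTZ} gave a second proof, with relative error $O(\log\log n/\log n)$. We are not aware of a published proof of the asymptotics of $k_n$ or $k_n^*$, or of a correction term, for any $p\ge3$.

In this paper we expand $k_n$ and $k_n^*$ to all orders in $1/\log n$, and we compare the result with the corresponding expansion of the survival probability (Theorem~\ref{thm:vicious}). The scaling relation turns out to hold for the exponent, for the amplitude and for the first correction, which comes from triples of walkers. We work throughout with a walk killed on an arrangement of subspaces (Theorem~\ref{thm:general}), and so the families of Cardy and Katori are covered as well.

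The proof has three steps. First, we write the killed Green function as an alternating sum over the sequences of subspaces that the walk visits. This is a form of Schwarz's alternating method. In Fourier space every term has an expansion in $1/\log n$. The estimate needed for this is a weighted version of a bound of Dell'Antonio, Figari and Teta~\cite{DFT} for planar point interactions; see also \cite{DR,GQT}. Second, we obtain from it the operator that carries the rescaled killed density from time $n$ to time $2n$, and we iterate that operator, in the spirit of Bricmont, Kupiainen and Lin~\cite{BKL}. Third, we identify the exponent and the first correction by testing against a product of potential kernels. Products of this kind already occur in \cite{Gaudilliere,LTZ}.

Section~\ref{sec:main} contains the statements. Section~\ref{sec:scale} deals with a single time scale. Theorems~\ref{thm:general} and~\ref{thm:vicious} are proved in Sections~\ref{sec:general} and~\ref{sec:vicious}, respectively.

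We end with some notation. We put $\jb{\xi}=(1+|\xi|^2)^{1/2}$, where on a torus $|\xi|$ is the distance to $0$. Euler's constant is $\gamma$, and $C$ denotes positive constants that may change from line to line. For numbers, vectors or operators, the relation $X\approx\sum_jX_j\ell^{-\alpha-j}$ means that $X-\sum_{j<M}X_j\ell^{-\alpha-j}$ has norm $O(\ell^{-\alpha-M})$ for every $M$.

\section{Main results}\label{sec:main}

Let $\Sigma$ be the covariance matrix of $\nu$, and put $\sigma=[\Z^2:Z_0]/(2\pi\sqrt{\det\Sigma})$. By the local limit theorem there is a constant $c$ such that
\[
\sum_{j=0}^n\nu^{*2j}(0)=\frac\sigma2(\log n+c)+O(1/n).
\]
The natural expansion parameter is $\ell=\log n+c$. For the simple random walk, $\sigma=2/\pi$ and $\ell=\log(16n)+\gamma$.

\begin{theorem}\label{thm:vicious}
Let $p\ge2$ and $K=\binom p2$. There are a strictly positive function $h$ on configurations, and numbers $a_j,b_j$ depending only on $p$, such that for fixed $x,y$ and $n\to\infty$,
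\begin{align}
(n/\sigma)^{p}\,k_n(x,y)&\approx h(x)h(y)\sum_{j\ge0}b_j\,\ell^{-2K-j},\label{eq:melon}\\
p\,(n/\sigma)^{p-1}\,k_n^*(x,y)&\approx h(x)h(y)\sum_{j\ge0}b_j\,\ell^{-2K-j},\label{eq:reunion}\\
\P_x(\tau>n)&\approx h(x)\sum_{j\ge0}a_j\,\ell^{-K-j}.\label{eq:survival}
\end{align}
In \eqref{eq:melon}, $n$ is restricted to those values for which $y_1-x_1$ lies in the coset of $Z_0$ carrying $\nu^{*n}$. The first coefficients are
\[
a_0=b_0=1,\qquad a_1=6\binom p3\log\frac34,\qquad b_1=12\binom p3\log\frac34 .
\]
\end{theorem}

In particular, the scaling relation holds in the form
\[
k_n^*(x,y)=\frac1p\Big(\frac\sigma n\Big)^{p-1}\,\P_x(\tau>n)\,\P_y(\tau>n)\,\big(1+O(\ell^{-2})\big).
\]

\begin{corollary}\label{cor:dfinite}
For the simple random walk, every $p\ge2$ and every configuration $x$, the watermelon numbers $16^{pn}k_{2n}(x,x)$ satisfy no nontrivial linear recurrence with polynomial coefficients.
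\end{corollary}

We now describe the general setting. Let $\mu$ be a symmetric, finitely supported probability measure on $\R^d$ with identity covariance, whose support generates a lattice $\Lambda$. Let $S_n$ be the walk with step law $\mu$. The sums of two steps generate a sublattice $\Lambda_0$ of index $q\in\{1,2\}$, whose covolume we call $v$. Let $V_1,\dots,V_K$ be subspaces of codimension two, each spanned by vectors of $\Lambda$, such that
\begin{equation}\label{eq:transversal}
V_e+V_f=\R^d\qquad(e\ne f).
\end{equation}
Put $D=\Lambda\cap\bigcup_eV_e$ and $\tau=\min\{n\ge0:S_n\in D\}$, and define $k_n(x,y)$ as before.

Write $N_e=V_e^\perp$, and let $x_e$ denote the orthogonal projection of $x$ to $N_e$. The projection of $\Lambda$ to $N_e$ is a planar lattice; call its covolume $2\pi\kappa_e$. The local limit theorem defines constants $c_e$ by
\begin{equation}\label{eq:ce}
\sum_{j=0}^n\P_0(S_j\in V_e)=\kappa_e(\log n+c_e)+O(1/n).
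\end{equation}
We let $c$ be the mean of $c_1,\dots,c_K$ and put $\ell=\log n+c$. An object is called \emph{universal} if it depends only on the subspaces $V_e\subset\R^d$ and on the differences $c_e-c$. Finally, $\theta_{ef}$ and $\theta'_{ef}$ are the two principal angles between $N_e$ and $N_f$.

\begin{theorem}\label{thm:general}
There are a function $h\ge0$ on $\Lambda\setminus D$ and universal numbers $a_j,b_j$ such that, for fixed $x,y\in\Lambda\setminus D$,
\[
\frac{(2\pi n)^{d/2}}{v}\,k_n(x,y)\approx h(x)h(y)\sum_{j\ge0}b_j\,\ell^{-2K-j},
\qquad
\P_x(\tau>n)\approx h(x)\sum_{j\ge0}a_j\,\ell^{-K-j}.
\]
In the first relation, $y-x$ must lie in the coset of $\Lambda_0$ carrying $\mu^{*n}$. We have $a_0=b_0=1$ and
\begin{equation}\label{eq:a1}
a_1=4\sum_{e<f}\log\frac{\sin\theta_{ef}+\sin\theta'_{ef}}2,\qquad b_1=2a_1 .
\end{equation}
Moreover, $h(x)>0$ if, for some $\varepsilon>0$, the killed walk can reach from $x$ arbitrarily large points $x'$ with $\min_e|x'_e|\ge\varepsilon|x'|$.
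\end{theorem}

\begin{remark}
In the arXiv version of \cite{MB}, the exponents of the logarithm are printed as $p(p-1)/2$ for reunion and $p(p-1)/4$ for survival. Their ratio is correct, but both have to be doubled. For survival this was known from \cite{CK,CMP}.

The survival exponent predicted in \cite{MB} for dimension $2-\epsilon$ is $\frac12\binom p2\epsilon+\frac32\binom p3\log(\frac34)\epsilon^2+\cdots$. The formal substitution $\epsilon=2/\ell$ turns it into $K/\ell+a_1/\ell^2+\cdots$, which is the decay rate of \eqref{eq:survival} per unit of $\log n$. Theorem~\ref{thm:vicious} also shows that $\sum_nk_n^*(x,x)/\P_x(\tau>n)$ diverges only for $p=2$. This is the critical number of walkers predicted in \cite{MB}.
\end{remark}

\begin{remark}
Suppose that walker $i$ has its own symmetric, aperiodic, finitely supported step law on $\Z^2$, with covariance $D_i$ times the identity. Suppose also that only the pairs forming the edges of a given graph are forbidden to meet. Then Theorem~\ref{thm:general} applies, and $K$ is the number of edges. Disjoint edges contribute nothing to $a_1$, while two edges $\{i,j\}$ and $\{j,k\}$ contribute
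\[
2\log\frac{D_iD_j+D_jD_k+D_iD_k}{(D_i+D_j)(D_j+D_k)}.
\]
The same ratio appears in the two-loop calculation of Cardy and Katori~\cite[(2.6)]{CK}.
\end{remark}

\begin{remark}
The number of walkers is fixed throughout, and our proof uses both the symmetry and the finite range of the steps. We make no claim that the series converge.
\end{remark}

\section{The killed walk on a single time scale}\label{sec:scale}

We work in the setting of Theorem~\ref{thm:general}. Let $Q$ be the transition operator on $L^2(\Lambda)$, with counting measure, and let $Q_D=1_{D^c}Q1_{D^c}$. For $n\ge1$ the kernel of $Q_D^n$ is $k_n$. We use the following standard facts (see \cite{LL}). The function $1-\hat\mu(\theta)$ is comparable to the squared distance from $\theta$ to $2\pi\Lambda^*$, where $\Lambda^*$ is the dual lattice, and
\begin{equation}\label{eq:gauss}
k_n(x,y)\le Q^n(x,y)\le Cn^{-d/2}e^{-|x-y|^2/(Cn)}.
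\end{equation}

In this section $t$ is a large real number, $\ell=\log t+c$ and $z=t/(1+t)$. Put $G=(1+t(1-Q))^{-1}$. Let $R_t$ be the operator equal to $(1+t(1-Q_D))^{-1}$ on $L^2(\Lambda\setminus D)$ and to $0$ on $L^2(D)$. Write $\tau_e=\min\{n\ge0:S_n\in V_e\}$ and
\[
A_e\psi(x)=\E_x\big[z^{\tau_e}\psi(S_{\tau_e})\big].
\]
A \emph{word} of length $k$ is a sequence $e_1,\dots,e_k$ of indices in which consecutive entries are different.

\begin{lemma}\label{lem:alternating}
For every $M\ge1$,
\[
\Big\|R_t-G-\sum_{k=1}^{M-1}(-1)^k\sum_{e_1,\dots,e_k}A_{e_1}\cdots A_{e_k}G\Big\|\le\sum_{e_1,\dots,e_M}\|A_{e_1}\cdots A_{e_M}G\|,
\]
where the sums run over words. Furthermore, if $P_e$ denotes restriction to $\Lambda\cap V_e$, then
\begin{equation}\label{eq:Ae}
A_e=GP_e^*(P_eGP_e^*)^{-1}P_e .
\end{equation}
\end{lemma}

\begin{proof}
Let $B_e\psi(x)$ be the expectation of $z^\tau\psi(S_\tau)$ on the event that $e$ is the smallest index with $S_\tau\in V_e$. Since $G=(1+t)^{-1}\sum_nz^nQ^n$, the strong Markov property at $\tau$ gives
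\[
R_t=G-\sum_eB_eG,\qquad A_e=B_e+\sum_{f\ne e}B_fA_e .
\]
Use the second identity repeatedly to eliminate $B_e$ from the first. The remainder is $(-1)^M\sum B_{e_1}A_{e_2}\cdots A_{e_M}G$, summed over words. All kernels are nonnegative, and the kernel of $B_e$ is at most that of $A_e$. The estimate follows.

The strong Markov property at $\tau_e$ gives $GP_e^*=A_eGP_e^*$. Also $A_e=A_eP_e^*P_e$, and $P_eGP_e^*\ge(1+2t)^{-1}$ is invertible. This proves \eqref{eq:Ae}.
\end{proof}

We pass to Fourier space, with frequencies multiplied by $\sqrt t$. Let $\pi_e$ be the orthogonal projection onto $V_e$. The dual groups of $\Lambda$ and $\Lambda\cap V_e$ become
\[
\T=\R^d/2\pi\sqrt t\,\Lambda^*,\qquad \T_e=V_e/2\pi\sqrt t\,\pi_e\Lambda^*,
\]
and we equip them with Lebesgue measure. The fibres of $\pi_e:\T\to\T_e$ are translates of a two-dimensional torus of area $2\pi t/\kappa_e$. Up to a scalar factor, which cancels in \eqref{eq:Ae}, the operator $P_e$ becomes integration over the fibres, and $P_e^*$ becomes composition with $\pi_e$. From now on $P_e$ has this meaning. We also allow $t=\infty$, which stands for $\T=\R^d$ and $\T_e=V_e$.

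The operator $G$ becomes multiplication by $g_t(\xi)=(1+t(1-\hat\mu(\xi/\sqrt t)))^{-1}$. Put $g(\xi)=(1+|\xi|^2/2)^{-1}$, and identify $\T$ with the Voronoi cell $\Omega_t$ of $2\pi\sqrt t\Lambda^*$. Since $\mu$ is symmetric, we have on $\Omega_t$
\begin{equation}\label{eq:gt}
g_t\le C\jb{\xi}^{-2},\qquad|\nabla g_t|\le C\jb{\xi}^{-3},\qquad|g_t-g|\le C/t .
\end{equation}
The operator $P_eGP_e^*$ becomes multiplication by $\Phi_e=P_eg_t$. Hence
\begin{equation}\label{eq:chain}
A_{e_1}\cdots A_{e_k}G=g_tP_{e_1}^*\Phi_{e_1}^{-1}P_{e_1}\,g_tP_{e_2}^*\cdots\Phi_{e_k}^{-1}P_{e_k}\,g_t .
\end{equation}
The next lemma allows us to replace the factors of this product one at a time.

\begin{lemma}\label{lem:chain}
Let $e_1,\dots,e_k$ be a word and $r=1/(12k)$. Suppose that $|m_i(\xi)|\le\jb{\xi}^{r-2}$ on $\T$ and $|\lambda_i(\eta)|\le\jb{\eta}^r$ on $\T_{e_i}$. Then
\[
\|m_0P_{e_1}^*\lambda_1P_{e_1}m_1P_{e_2}^*\cdots\lambda_kP_{e_k}m_k\|\le C
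\]
on $L^2(\T)$, with $C$ independent of the multipliers and of $t\in[1,\infty]$.
\end{lemma}

\begin{proof}
Put $\omega_e=\jb{\pi_e\xi}$, so that $\omega_e\le\jb{\xi}$. By \eqref{eq:transversal}, $\pi_f$ is injective on $N_e$ for $f\ne e$. Thus $\pi_f$ restricts to an immersion of each fibre of $\pi_e$, and these fibres are translates of one another. By scaling we obtain, on every fibre of $\pi_e$ and for all $b\ge1$,
\begin{equation}\label{eq:area}
\operatorname{area}\{\omega_f\le b\}\le Cb^2,\qquad\operatorname{area}\{\jb{\xi}\le b\}\le Cb^2 .
\end{equation}
A dyadic decomposition now shows that, for $1\le s\le3/2$,
\begin{equation}\label{eq:fibre}
P_e\big(\jb{\xi}^{2r-4}\big)\le C\jb{\eta}^{2r-2},\qquad
P_e\Big(\frac{(\omega_e/\omega_f)^s}{(\omega_e+\omega_f)^2}\Big)\le C .
\end{equation}

Let $L^2_s$ be the space with norm $\|\jb{\eta}^s\psi\|_2$, and let $|m|\le\jb{\xi}^{r-2}$. By the first bound in \eqref{eq:fibre} and the Cauchy--Schwarz inequality, $P_em$ maps $L^2(\T)$ boundedly to $L^2_{1/4}(\T_e)$. By duality, $mP_e^*$ maps $L^2(\T_e)$ boundedly to $L^2(\T)$.

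We claim that $P_emP_f^*$ maps $L^2_s(\T_f)$ boundedly to $L^2_{s-2r}(\T_e)$ for $2r\le s\le1/4$. Indeed, $|m|\le C\omega_e^r\omega_f^r(\omega_e+\omega_f)^{-2}$. So it suffices to bound
\[
\int_\T|\psi(\pi_e\xi)|\,|\psi'(\pi_f\xi)|\,\frac{(\omega_e/\omega_f)^{s-r}}{(\omega_e+\omega_f)^2}\,d\xi
\]
by $C\|\psi\|_2\|\psi'\|_2$. By Cauchy--Schwarz, the square of this integral is at most
\[
\int_\T|\psi(\pi_e\xi)|^2\frac{(\omega_e/\omega_f)^{1+2(s-r)}}{(\omega_e+\omega_f)^2}\,d\xi\;\cdot\;\int_\T|\psi'(\pi_f\xi)|^2\frac{\omega_f/\omega_e}{(\omega_e+\omega_f)^2}\,d\xi ,
\]
and the claim follows from \eqref{eq:fibre}.

Now read the product from right to left. The index $s$ starts at $1/4$. It drops by $r$ at each $\lambda_i$ and by $2r$ at each inner $m_i$, and it ends at $2r\ge0$.
\end{proof}

\begin{lemma}\label{lem:Phi}
We have $\Phi_e\ge1/C$ on $\T_e$. For $|\eta|\le\rho:=t^{1/10}$,
\[
\Phi_e(\eta)=2\pi\big(\ell-L_e(\eta)\big)+O(1/\rho),\qquad L_e(\eta)=\log(1+|\eta|^2/2)+\gamma+c-c_e .
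\]
\end{lemma}

\begin{proof}
The lower bound follows from $g_t\ge(1+2t)^{-1}$. The mean of $\hat\mu(\xi/\sqrt t)^n$ over the fibre above $0$ is $\P_0(S_n\in V_e)$. By \eqref{eq:ce} and summation by parts,
\[
\Phi_e(0)=\frac{2\pi z}{\kappa_e}\sum_{n\ge0}z^n\,\P_0(S_n\in V_e)=2\pi(\log t+c_e-\gamma)+O(t^{-1}\log t).
\]
Next, $\Phi_e(\eta)-\Phi_e(0)$ is the integral of $g_t(\eta+\zeta)-g_t(\zeta)$ over the same fibre. By \eqref{eq:gt} and \eqref{eq:area}, the part $|\zeta|>t^{1/4}$ contributes $O(\rho t^{-1/4})$. The same bound holds for the corresponding integral of $g$ over $N_e$. On $|\zeta|\le t^{1/4}$ we may replace $g_t$ by $g$ at a cost of $O(t^{-1/2})$. It remains to note that
\[
\int_{N_e}\big(g(\eta+\zeta)-g(\zeta)\big)\,d\zeta=-2\pi\log(1+|\eta|^2/2).\qedhere
\]
\end{proof}

Define an isometry $I_t:L^2(\Lambda)\to L^2(\R^d)$ as follows. The Fourier transform of $I_t\psi$ vanishes outside $\Omega_t$, and $I_t\psi(x/\sqrt t)=(qt^{d/2}/v)^{1/2}\psi(x)$ for $x\in\Lambda$. Here $v/q$ is the covolume of $\Lambda$.

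\begin{proposition}\label{prop:resolvent}
There are universal bounded operators $R^{(j)}$ on $L^2(\R^d)$ such that
\[
I_tR_tI_t^*\approx\sum_{j\ge0}R^{(j)}\ell^{-j}.
\]
In Fourier space, $R^{(0)}=g$ and $R^{(1)}=-\frac1{2\pi}\sum_egP_e^*P_eg$.
\end{proposition}

\begin{proof}
By \eqref{eq:gt}, $I_tGI_t^*=g+O(1/t)$. Fix $M$ and a word of length $k\le M$. Let $r=1/(12k)$, and let $\chi$ denote the indicator function of a ball of radius $\rho$ about $0$.

Since $g_t(1-\chi)\le C\rho^{-r}\jb{\xi}^{r-2}$ and $\Phi_e^{-1}\le C$, Lemma~\ref{lem:chain} lets us replace every $g_t$ in \eqref{eq:chain} by $\chi g_t$, with error $O(\rho^{-r})$. All frequencies then lie in balls of radius $\rho$, and these embed in the tori. We may therefore replace $\Phi_e^{-1}$ by $\chi\Phi_e^{-1}$ and read the product with $\R^d$ and $V_e$ in place of $\T$ and $\T_e$.

On $\R^d$ we have $|\chi g_t-g|\le C\rho^{-r}\jb{\xi}^{r-2}$. For large $t$ we have $|L_e|\le\ell/2$ on the support of $\chi$, and every power of $L_e$ is $O(\jb{\eta}^{r/2})$. Hence Lemma~\ref{lem:Phi} gives, on all of $V_e$,
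\[
\Big|\chi\Phi_e^{-1}-\frac1{2\pi}\sum_{j<M}L_e^j\,\ell^{-j-1}\Big|\le C\ell^{-M-1}\jb{\eta}^r .
\]
We apply Lemma~\ref{lem:chain} again, now with $t=\infty$. It shows that, up to $O(\ell^{-M})$, the product \eqref{eq:chain} equals
\[
\frac1{(2\pi)^k}\sum_{0\le j_1,\dots,j_k<M}\ell^{-k-j_1-\dots-j_k}\;gP_{e_1}^*L_{e_1}^{j_1}P_{e_1}\,gP_{e_2}^*\cdots L_{e_k}^{j_k}P_{e_k}\,g ,
\]
and that each operator in this sum is bounded. In particular \eqref{eq:chain} is $O(\ell^{-k})$. Lemma~\ref{lem:alternating} completes the proof.
\end{proof}

We now go from the resolvent to the powers of $Q_D$, and at the same time to a weighted space. Let $\cH$ be the space of functions on $\R^d$ with $\|\psi\|_\cH=\|\jb{w}^{d+1}\psi\|_2<\infty$. Fix a coset $\Gamma$ of $\Lambda_0$ in $\Lambda$ and a fundamental parallelepiped $\cC\ni0$ of $\Lambda_0$. Put
\[
J_t\psi(w)=(t^{d/2}/v)^{1/2}\psi(x)\qquad\text{for }\sqrt t\,w\in x+\cC,\quad x\in\Gamma .
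\]
Then $J_t^*J_t=1_\Gamma$.

\begin{proposition}\label{prop:semigroup}
There are universal bounded operators $W^{(j)}$ on $\cH$ such that, uniformly for even $n$ with $|n-t|\le2$,
\[
J_tQ_D^nJ_t^*\approx\sum_{j\ge0}W^{(j)}\ell^{-j}
\]
in the operator norm of $\cH$. We have $W^{(0)}=e^{\Delta/2}$. The operator $W^{(1)}$ is the sum over $e$ of the corresponding operators for the single subspaces $V_e$.
\end{proposition}

\begin{proof}
Write $W_t=J_tQ_D^nJ_t^*$. We first prove the expansion on $L^2(\R^d)$. Choose $F\in C_c^\infty(\R)$ with $F(0)=0$ and $F(s)=e^{1-1/s}$ for $0<s\le1$. Then $F(R_t)$ equals $e^{-t(1-Q_D)}$ off $D$ and vanishes on $D$. By the spectral theorem, $(Q_D)_+^n=F(R_t)+O(1/t)$, where the subscript denotes the positive part.

We have $Q_D^n=(Q_D)_+^n+(-Q_D)_+^n$. If $q=1$, then $\min\hat\mu>-1$, and the second term is exponentially small. If $q=2$, conjugation by $2\cdot1_\Gamma-1$ turns $Q_D$ into $-Q_D$, so the two terms have the same compression to $\Gamma$. In both cases
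\[
W_t=qJ_tF(R_t)J_t^*+O(1/t).
\]
The function $\sqrt qJ_t\psi$ is the step function obtained by sampling the band-limited function $I_t\psi$ on $\Gamma/\sqrt t$. The mean value theorem and the Plancherel--P\'olya inequality give
\[
\|(\sqrt qJ_t-I_t)\psi\|^2\le Ct^{-1}\|\nabla I_t\psi\|^2\le C\,(\psi,(1-Q)\psi).
\]
If $\psi=F(R_t)\psi'$, then $\psi$ vanishes on $D$, and the right-hand side is $O(\|\psi'\|^2/t)$ by the spectral theorem. Consequently
\[
W_t=I_tF(R_t)I_t^*+O(t^{-1/2})=F(I_tR_tI_t^*)+O(t^{-1/2}).
\]

Put $E=I_tR_tI_t^*-R^{(0)}$ and write $F(R^{(0)}+E)=\frac1{2\pi}\int\hat F(s)e^{is(R^{(0)}+E)}ds$. Iterating Duhamel's formula expands the exponential into multilinear terms in $E$, with remainder at most $|s|^M\|E\|^M/M!$. Since $\hat F$ decays rapidly, Proposition~\ref{prop:resolvent} yields the expansion on $L^2(\R^d)$. Its coefficients are universal, $W^{(0)}=F(g)=e^{\Delta/2}$, and $W^{(1)}$ is linear in $R^{(1)}$.

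To insert the weight, let $B,B'$ be unit cubes at distance $b$, and write $[X]=\|1_BX1_{B'}\|$. By \eqref{eq:gauss}, $[W_t]\le Ce^{-b^2/C}$ for all large $t$. We claim that $[W^{(j)}]=O(\jb{b}^{-N})$ for all $j$ and $N$. Indeed,
\[
W^{(j)}=\ell^j\Big(W_t-\sum_{i<j}W^{(i)}\ell^{-i}\Big)+O(1/\ell),
\]
and the claim follows by induction on $j$ if we choose $t$ such that $\ell$ is comparable to $\jb{b}^N$.

The remainder $E_M=W_t-\sum_{j<M}W^{(j)}\ell^{-j}$ therefore satisfies both $[E_{2M}]\le C\ell^{-2M}$ and $[E_{2M}]\le C\jb{b}^{-2N}$. Taking the geometric mean, and adding back the terms with $M\le j<2M$, we get $[E_M]\le C\ell^{-M}\jb{b}^{-N}$. With $N=2d+2$, Schur's test over the cubes of the integer grid shows that $W^{(j)}$ is bounded on $\cH$ and that $E_M=O(\ell^{-M})$ there.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}: The expansions and their first coefficients}\label{sec:general}

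Fix $x\in\Lambda\setminus D$, and take $\Gamma=x+\Lambda_0$ and $n(t)=2\lfloor t/2\rfloor$. The rescaled density of the killed walk is
\[
u_t(w)=u_t^x(w)=\frac{t^{d/2}}v\,k_{n(t)}(x,y)\qquad\text{for }\sqrt t\,w\in y+\cC,\quad y\in\Gamma .
\]
Its integral is $\P_x(\tau>n(t))$. Put $U\psi(w)=2^{d/2}\psi(\sqrt2w)$. By the Markov property and Proposition~\ref{prop:semigroup},
\begin{equation}\label{eq:recursion}
u_{2t}=T_tu_t,\qquad T_t\approx\sum_{j\ge0}T^{(j)}\ell^{-j},\qquad T^{(j)}=UW^{(j)} .
\end{equation}
Doubling $t$ adds $\delta=\log2$ to $\ell$. We first solve \eqref{eq:recursion} with an undetermined exponent, and then identify the constants.

Let $\varphi_0$ be the standard Gaussian density on $\R^d$, and let $Z$ be a random vector with this density. Let $\cH_0$ consist of the functions in $\cH$ with integral $0$. The operator $T^{(0)}$ preserves integrals and fixes $\varphi_0$. The following fact is well known (compare \cite[Appendix~A]{GW}).

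\begin{lemma}\label{lem:gap}
The spectral radius of $T^{(0)}$ on $\cH_0$ is less than $1$.
\end{lemma}

\begin{proof}
Let $a=2^{-k/2}$, and let $\phi$ be the centred Gaussian density with covariance $1-a^2$. For $\psi\in\cH_0$ and $k\ge1$,
\[
(T^{(0)})^k\psi(w)=\int\big(\phi(w-ay)-\phi(w)\big)\psi(y)\,dy .
\]
The region $|y|\le1/a$ contributes at most $Ca\int|y||\psi|\le Ca\|\psi\|_\cH$ to the norm. So does the term $\phi(w)$ on the complementary region. For the remaining term, use $\jb{w}\le C\jb{w-ay}\,a|y|$ and Young's inequality, which give the bound $Ca^{d/2+1}\|\psi\|_\cH$.
\end{proof}

\begin{proposition}\label{prop:density}
There are a universal number $\alpha$, universal functions $\varphi_1,\varphi_2,\ldots\in\cH$ and a function $h\ge0$ such that
\begin{equation}\label{eq:density}
u_t^x\approx h(x)\sum_{j\ge0}\varphi_j\,\ell^{-\alpha-j}\qquad\text{in }\cH .
\end{equation}
The function $h$ satisfies $Q_Dh=h$, and it is positive under the condition stated in Theorem~\ref{thm:general}.
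\end{proposition}

\begin{proof}
We look for a formal series $\Psi(\ell)=\sum_j\varphi_j\ell^{-\alpha-j}$ with $\Psi(\ell+\delta)=\big(\sum_jT^{(j)}\ell^{-j}\big)\Psi(\ell)$. Comparing coefficients gives, for $j\ge1$,
\begin{equation}\label{eq:formal}
(1-T^{(0)})\varphi_j=\big(T^{(1)}+\delta(\alpha+j-1)\big)\varphi_{j-1}+(\text{terms linear in }\varphi_0,\dots,\varphi_{j-2}).
\end{equation}
By Lemma~\ref{lem:gap}, this equation is solvable exactly when the right-hand side has integral $0$. It then determines $\varphi_j$ up to a multiple of $\varphi_0$. For $j=1$ the condition defines $\alpha=-\delta^{-1}\int T^{(1)}\varphi_0$. For $j\ge2$, adding $\beta\varphi_0$ to $\varphi_{j-1}$ changes the integral by $\beta\delta(j-1)$, so exactly one choice of $\beta$ works. Thus $\Psi$ exists, is unique and is universal.

Let $\Psi_M$ be the sum of the terms with $j\le M$, where $M\ge1$. Then
\[
\Psi_M(\ell+\delta)-T_t\Psi_M(\ell)=O(\ell^{-\alpha-M-1}).
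\]
For $t$ larger than some $t_*$ that does not depend on $x$, we can write
\[
u_t=\beta_t\Psi_M(\ell)+\ell^{-\alpha}\psi_t,\qquad\beta_t\in\R,\quad\psi_t\in\cH_0 .
\]
Choose an equivalent norm on $\cH_0$ in which $T^{(0)}$ has norm less than $1$. After increasing $t_*$, we obtain from \eqref{eq:recursion}, with some $\vartheta<1$,
\begin{equation}\label{eq:system}
|\beta_{2t}-\beta_t|\le C|\beta_t|\ell^{-M-1}+C\|\psi_t\|\ell^{-1},\qquad
\|\psi_{2t}\|\le\vartheta\|\psi_t\|+C|\beta_t|\ell^{-M-1}.
\end{equation}
It follows that, for $t_*$ large enough, $|\beta_t|+\|\psi_t\|$ grows by a factor of at most $1+C\ell^{-2}$ when $t$ is doubled. So it stays bounded along $t=2^kt_0$, uniformly for $t_0\in[t_*,2t_*]$. The second inequality in \eqref{eq:system} now gives $\|\psi_t\|=O(\ell^{-M-1})$, and the first gives $\beta_t=\beta_\infty+O(\ell^{-M})$.

The limit $\beta_\infty$ is also the limit of $\ell^\alpha\P_x(\tau>n(t))$ along $t=2^kt_0$, so it does not depend on $M$. Since the survival probability is monotone, it does not depend on $t_0$ either. We call it $h(x)$, and \eqref{eq:density} is proved. By monotonicity again, $\ell^\alpha\P_x(\tau>n)\to h(x)$ along all integers $n$. Conditioning on the first step gives $Q_Dh=h$.

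For positivity, sum \eqref{eq:system} with $M=1$ along $t,2t,4t,\dots$. This yields
\[
\big|h(x)-\ell^\alpha\P_x(\tau>n(t))\big|\le C\ell^{\alpha-1}\|u_t^x\|_\cH\qquad(t\ge t_*),
\]
with $C$ independent of $x$. Suppose that $\min_e|x_e|\ge\varepsilon|x|$, and take $t=|x|^2$. Then $\|u_t^x\|_\cH\le C$ by \eqref{eq:gauss}. Also by \eqref{eq:gauss}, the expected number of visits to $V_e$ up to time $2t$ is bounded in terms of $\varepsilon$. Together with \eqref{eq:ce} and the strong Markov property, this gives $\P_x(\tau\le t)=O(1/\log t)$. Hence $h(x)>0$ when $|x|$ is large. Since $h=Q_D^Nh$ for all $N$, positivity passes to every point from which such an $x$ can be reached.
\end{proof}

Put $a_j=\int\varphi_j$. The next lemma gives the exponent and the first correction.

\begin{lemma}\label{lem:first}
We have $\alpha=K$ and $a_1=-4\sum_{e<f}I_{ef}$, where
\[
I_{ef}=\E\,\frac{Z_e\cdot Z_f}{|Z_e|^2|Z_f|^2}.
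\]
\end{lemma}

\begin{proof}
Let $h_e$ be the potential kernel of the walk projected to $N_e$, viewed as a function on $\Lambda$. It vanishes on $V_e$, and it satisfies $Qh_e=h_e$ off $V_e$. By \cite[Theorem~4.4.4]{LL}, a suitable multiple of it, which we again call $h_e$, satisfies
\begin{equation}\label{eq:potential}
h_e(y)=\log|y_e|^2+c_e'+O(|y_e|^{-2})\qquad(y_e\ne0)
\end{equation}
for some constant $c_e'$. Now $\E_0h_e(S_n)$ is a constant multiple of $\sum_{j<n}\P_0(S_j\in V_e)$. It also equals $\log n+c_e'+\E\log|Z_e|^2+o(1)$, by the local limit theorem. Comparison with \eqref{eq:ce} gives
\begin{equation}\label{eq:cprime}
c_e'+\E\log|Z_e|^2=c_e .
\end{equation}
Put $H=\prod_eh_e$ and $m(n)=\sum_yk_n(x,y)H(y)$. We evaluate $m(n)$ in two ways.

Let $t=n$ be even, and let $y=y(w)$ be the point of $\Gamma$ with $\sqrt t\,w\in y+\cC$. For almost every $w$,
\[
h_e(y)-\ell\longrightarrow\log|w_e|^2+c_e'-c ,
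\]
and the left-hand side is bounded by $C(1+|\log|w_e||)$. By dominated convergence,
\[
\ell^{-K}H(y)=1+\ell^{-1}\sum_e\big(\log|w_e|^2+c_e'-c\big)+o(1/\ell)
\]
in $L^2(\jb{w}^{-2d-2}dw)$, the dual of $\cH$. We pair this with \eqref{eq:density}. By \eqref{eq:cprime} and the definition of $c$, the sum over $e$ has Gaussian mean zero. Hence
\begin{equation}\label{eq:m1}
m(n)=\ell^{K-\alpha}\big(h(x)+h(x)a_1/\ell+o(1/\ell)\big)\qquad(n\text{ even}).
\end{equation}

On the other hand, $H$ vanishes on $D$, so that
\[
m(n+1)-m(n)=\sum_yk_n(x,y)\,(QH-H)(y).
\]
For $y\notin D$ and a step $s$, \eqref{eq:potential} gives
\[
h_e(y+s)-h_e(y)=2\,s\cdot y_e/|y_e|^2+O(|y_e|^{-2}).
\]
Expand the product $H(y+s)$ in these increments and average over $s$. The linear terms vanish because $Qh_e=h_e$ off $V_e$. Only points with $|y|\le Cn$ matter, and for them $|h_e(y)|\le C\ell$. Since the $|y_e|$ are bounded below off $D$, we obtain
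\[
(QH-H)(y)=4\sum_{e<f}\frac{y_e\cdot y_f}{|y_e|^2|y_f|^2}\prod_{i\ne e,f}h_i(y)+O\Big(\ell^K\sum_{e\ne f}|y_e|^{-3/2}|y_f|^{-1}\Big).
\]
For $y(w)\notin D$ we have $\sqrt t/|y_e|\le C/|w_e|$. By \eqref{eq:transversal}, the function $|w_e|^{-3/2}|w_f|^{-1}$ is locally integrable. So, by \eqref{eq:gauss}, the error term contributes $O(\ell^Kn^{-5/4})$ to the sum over $y$.

Again let $t=n$ be even. Up to the factor $4\ell^{K-2}/t$, the main term for the pair $e,f$ is a function $\chi_t(w)$, which we set to $0$ unless $y(w)\notin D$ and $|y(w)|\le Cn$. It is bounded by $C|w_e|^{-1}|w_f|^{-1}$, and it converges almost everywhere to $w_e\cdot w_f/(|w_e|^2|w_f|^2)$. Thus $\int\varphi_0\chi_t\to I_{ef}$.

The difference $\ell^\alpha u_t-h(x)\varphi_0$ is $O(1/\ell)$ in $\cH$, and it is pointwise at most $C\ell^{|\alpha|}e^{-|w|^2/C}$. On the set where $|w_e|$ and $|w_f|$ both exceed $\ell^{-|\alpha|-1}$, the norm of $\chi_t$ in the dual of $\cH$ is $O(\log\ell)$. On the complement, the pointwise bound gives a contribution $O(1/\ell)$. Hence $\int\ell^\alpha u_t\chi_t\to h(x)I_{ef}$, and
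\begin{equation}\label{eq:m2}
m(n+1)-m(n)=\frac4n\,\ell^{K-\alpha-2}\Big(h(x)\sum_{e<f}I_{ef}+o(1)\Big).
\end{equation}
This extends to odd $n$ by conditioning on the first step, because $Q_Dh=h$.

Now choose $x$ with $h(x)>0$. By \eqref{eq:m2}, $m(2n)-m(n)=O(\ell^{K-\alpha-2})$. By \eqref{eq:m1}, the same difference is $(h(x)(K-\alpha)\delta+o(1))\ell^{K-\alpha-1}$. Therefore $\alpha=K$ and $m(n)\to h(x)$. Summing \eqref{eq:m2} from $n$ to infinity gives
\[
h(x)-m(n)=4h(x)\,\ell^{-1}\sum_{e<f}I_{ef}+o(1/\ell),
\]
and a comparison with \eqref{eq:m1} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:integral}
We have $I_{ef}=-\log\big((\sin\theta_{ef}+\sin\theta'_{ef})/2\big)$.
\end{lemma}

\begin{proof}
Let $r_1,r_2<1$ be the cosines of the principal angles. In principal bases, $Z_e$ and $Z_f$ have coordinates $(X_1,X_2)$ and $(Y_1,Y_2)$. The pairs $(X_i,Y_i)$ are independent, each is standard Gaussian with correlation $r_i$, and $Z_e\cdot Z_f=\sum_ir_iX_iY_i$. Put $\Delta_i=(1+s)(1+s')-r_i^2ss'$. Then
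\[
\E\,e^{-(sX_i^2+s'Y_i^2)/2}=\Delta_i^{-1/2},\qquad\E\,X_iY_ie^{-(sX_i^2+s'Y_i^2)/2}=r_i\Delta_i^{-3/2}.
\]
Using $|X|^{-2}=\frac12\int_0^\infty e^{-s|X|^2/2}ds$, we find
\[
I_{ef}=\frac14\int_0^\infty\!\!\int_0^\infty(\Delta_1\Delta_2)^{-1/2}\Big(\frac{r_1^2}{\Delta_1}+\frac{r_2^2}{\Delta_2}\Big)ds\,ds' .
\]
Substitute $u=s/(1+s)$ and $u'=s'/(1+s')$, and let $\phi(u)=\prod_i(1-r_i^2u)^{-1/2}$. This gives
\[
I_{ef}=\frac12\int_0^1\!\!\int_0^1\phi'(uu')\,du\,du'=\frac12\int_0^1\frac{\phi(u)-1}u\,du .
\]
The last integrand is the derivative of $-2\log\big(\sqrt{1-r_1^2u}+\sqrt{1-r_2^2u}\big)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:general}}
The expansion of $\P_x(\tau>n)$ is the integral of \eqref{eq:density}; odd $n$ are covered by monotonicity. Positivity of $h$ is part of Proposition~\ref{prop:density}. The exponent and the value of $a_1$ come from Lemmas~\ref{lem:first} and~\ref{lem:integral}.

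Let $n=2t$ with $t$ an even integer, and let $y-x\in\Lambda_0$. The kernel $k_t$ is symmetric, so
\[
k_n(x,y)=\sum_{y'}k_t(x,y')k_t(y,y')=v\,t^{-d/2}\int u_t^x\,u_t^y .
\]
Insert \eqref{eq:density} twice, and use $\int\varphi_0^2=(4\pi)^{-d/2}$ and $\log t+c=\log n+c-\delta$. This gives the expansion of $k_n(x,y)$ with universal coefficients, where $b_0=1$ and
\begin{equation}\label{eq:b1}
b_1=2K\delta+2(4\pi)^{d/2}\int\varphi_0\varphi_1 .
\end{equation}
The other residues of $n$ modulo $4$ follow by conditioning on at most three initial steps, since $Q_Dh=h$.

It remains to prove that $b_1=2a_1$. We need the following observation.
\begin{itemize}
\item[$(*)$] The numbers $a_j$ and $b_j$ do not change if every $V_e\subset\R^d$ is replaced by $V_e\times\R^k\subset\R^{d+k}$, with the same differences $c_e-c$.
\end{itemize}
Indeed, by universality we may compute them for the product of $S_n$ with an independent lazy walk in $\R^k$. The survival probability is then unchanged. The kernel $k_n(x,x)$ is multiplied by a return probability, which is a constant times $n^{-k/2}(1+O(1/n))$.

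By \eqref{eq:formal}, the function $\varphi_1-a_1\varphi_0$ is the unique solution in $\cH_0$ of
\[
(1-T^{(0)})\varphi=(T^{(1)}+K\delta)\varphi_0 .
\]
By Proposition~\ref{prop:semigroup}, the right-hand side is the sum of the right-hand sides for the single subspaces $V_e$. So \eqref{eq:b1} shows that $b_1-2a_1$ is the sum of its values for the single subspaces. By $(*)$ it suffices to treat $d=2$, $K=1$ and $V_1=\{0\}$, and we may take an aperiodic walk.

In that case we decompose according to the time of the first return to $0$, which is finite by recurrence:
\[
\sum_{x\ne0}\mu(x)\P_x(\tau>N)=\sum_{n\ge N}\ \sum_{x,y\ne0}\mu(x)k_n(x,y)\mu(y).
\]
Since the walk is irreducible and $h$ is not identically zero, $\sum_{x\ne0}\mu(x)h(x)>0$. With $\ell=\log N+c$, the left-hand side is therefore a positive multiple of $\ell^{-1}+a_1\ell^{-2}+O(\ell^{-3})$. The right-hand side is a positive multiple of $\ell^{-1}+\frac12b_1\ell^{-2}+O(\ell^{-3})$. Hence $b_1=2a_1$. \qed

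\section{Proof of Theorem~\ref{thm:vicious}: Vicious walkers}\label{sec:vicious}

Give $\R^2$ the Euclidean structure in which $\Sigma$ is the identity. Then $Z_0$ has covolume $2\pi\sigma$. We apply Theorem~\ref{thm:general} with $d=2p$, $\mu=\nu^{\otimes p}$ and the $K=\binom p2$ subspaces $V_{ij}=\{x_i=x_j\}$. Here $\Lambda$ consists of the tuples whose differences lie in $Z_0$, and $\Lambda_0=Z_0^p$. Thus $v=(2\pi\sigma)^p$, and all the constants $c_e$ equal the constant $c$ of Theorem~\ref{thm:vicious}. The coefficients therefore depend on $p$ only.

The planes $N_{ij}$ of two disjoint pairs are orthogonal. For two pairs with a common walker, both principal angles are $\pi/3$. So \eqref{eq:transversal} holds. There are $3\binom p3$ choices of two overlapping pairs, and \eqref{eq:a1} gives
\[
a_1=12\binom p3\log\frac{\sqrt3}2=6\binom p3\log\frac34 .
\]

To see that $h>0$, choose a linear form $\lambda$ that is injective on $\Z^2$, and a step $s$ with $\lambda(s)>0$. Number the walkers so that $\lambda(x_1)<\dots<\lambda(x_p)$. For $j=1,\dots,p-1$ in turn, let the first $j$ walkers take $N$ steps $-s$ while the others take $N$ steps $s$. No gap $\lambda(x_{i+1})-\lambda(x_i)$ ever decreases, so the walkers do not meet. At the end, the size of the configuration and all mutual distances are of order $N$. The condition of Theorem~\ref{thm:general} is thus satisfied, and \eqref{eq:melon} and \eqref{eq:survival} follow.

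For \eqref{eq:reunion}, project the walk to the orthogonal complement of the diagonal $\{(z,\dots,z)\}$, which has dimension $2p-2$. The killed kernel of the projected walk is $k_n^*$. This walk is aperiodic, because all walkers may take the same step. Its lattice is the projection of $Z_0^p$. The diagonal copy of $Z_0$ has covolume $2\pi\sigma p$, so this lattice has covolume $(2\pi\sigma)^{p-1}/p$. The survival probability is unchanged, and hence so is $h$. By $(*)$, the coefficients $b_j$ are unchanged too. Theorem~\ref{thm:general} now gives \eqref{eq:reunion}. \qed

\subsection*{Proof of Corollary~\ref{cor:dfinite}}
We use the theorem of Andr\'e, Chudnovsky and Katz (see \cite[Section~3]{Andre}) in the following form. If a power series with integer coefficients and positive radius of convergence satisfies a nontrivial linear differential equation with polynomial coefficients, then its minimal equation has only regular singular points, with rational exponents.

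Suppose that the watermelon numbers are P-recursive. Then the theorem applies, after rescaling the variable, to $\phi(z)=\sum_nn^pk_{2n}(x,x)z^n$. As $z\uparrow1$, the function $\phi$ is therefore asymptotic to a nonzero multiple of $(1-z)^r|\log(1-z)|^j$, with $r$ rational and $j$ a nonnegative integer. But by \eqref{eq:melon} and the Abelian theorem for power series, $\phi$ is asymptotic to a positive multiple of $(1-z)^{-1}|\log(1-z)|^{-p(p-1)}$. This is a contradiction. \qed

\end{document}
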